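\documentclass[reqno,tbtags,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\title[Finiteness of SICs and of unbiased bases]{Finiteness of SICs without symmetry and of complete systems of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A SIC is a system of $d^2$ equiangular lines in $\C^d$. We study whether a SIC can be deformed, assuming no symmetry. First, we prove that the space of SICs up to unitary equivalence is a finite union of points and circles. Second, using valuations, we prove that this space is finite if $d=4$, or if $4\nmid d$ and $d\not\equiv -1,3\pmod{64}$. Third, we prove that in every dimension there are only finitely many complete systems of mutually unbiased bases up to unitary equivalence.
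\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $n=d^2$. A system of unit vectors $\psi_1,\ldots,\psi_n\in\C^d$ is called a \textit{SIC\/} (symmetric informationally complete system) if the entries $G_{jk}=\ip{\psi_j}{\psi_k}$ of its Gram matrix satisfy
\begin{equation}\label{eq_SIC}
|G_{jk}|^2=\frac1{d+1},\qquad j\ne k,
\end{equation}
see \cite{Zau99}, \cite{RBSC04}. The projectors $P_j=\psi_j\psi_j^*$ are then the vertices of a regular simplex in the space of Hermitian matrices. Two SICs are \textit{equivalent\/} if they differ by a unitary operator and by phases of the vectors. We identify the set $\M_d$ of equivalence classes with the set of Hermitian matrices $G$ with unit diagonal that satisfy \eqref{eq_SIC}, $G^2=dG$, and $G_{1k}>0$ for all $k$. It is a compact semialgebraic set defined over $\Q$.

A basic question is whether $\M_d$ is finite, that is, whether the simplex is rigid when its vertices are required to remain projectors of rank one. For $d=2$ the answer is yes. For $d=3$ there are one-parameter families, and all SICs have been classified \cite{Szo14}, \cite{HuSa16}. Bruzda, Goyeneche, and \.Zyczkowski \cite{BGZ17} state the existence of families for $d>3$ as an open problem, and verify by computer that certain known SICs with $4\le d\le16$ are isolated. Other work concerns SICs that are orbits of the Weyl--Heisenberg group. Kopp and Lagarias \cite{KoLa24} record the conjecture that there are finitely many such orbits for $d\neq3$, and report Gr\"obner basis proofs of it for $d=4,5,6$. Our results apply to \textit{all\/} SICs, with or without symmetry.

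\begin{theorem}\label{theorem_finite}
Suppose that either $d=4$, or $d$ is not divisible by\/ $4$ and $d\not\equiv-1,3\pmod{64}$. Then the set $\M_d$ is finite.
\end{theorem}

Van Loo and Oggier \cite{VLO26} showed that if a SIC exists in $\C^d$, then \textit{some\/} SIC in $\C^d$ is algebraic. We obtain the following.

\begin{cor}
For $d$ as in Theorem~\ref{theorem_finite}, every SIC in $\C^d$ is equivalent to one whose vectors have algebraic coordinates.
\end{cor}

\begin{proof}
The points of a finite semialgebraic set defined over $\Q$ are algebraic. The vectors are recovered from $G$ by the Gram--Schmidt process.
\end{proof}

Theorem~\ref{theorem_finite} covers a set of dimensions of density $23/32$. We do not decide the question for $d=8,12,16,\ldots$, or for the odd dimensions $63,67,127,131,\ldots$. However, the possible families are very restricted in every dimension.

\begin{theorem}\label{theorem_circles}
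For every $d$, the set $\M_d$ is a finite union of points and circles. Each circle is represented by Gram matrices of the form $(G_{jk}\tau^{\theta_{jk}})$, $|\tau|=1$. Here $\theta$ is a skew-symmetric matrix with entries $0,\pm1$, and each column of\/ $\theta$ contains each of the entries $1$ and $-1$ exactly $d(d+1)/4$ times.
\end{theorem}

The same question arises for mutually unbiased bases. Orthonormal bases $B_0,\ldots,B_d$ of $\C^d$ form a \textit{complete system of mutually unbiased bases\/} if $|\ip uv|^2=1/d$ whenever $u$ and $v$ belong to different bases \cite{WoFi89}. The number of inequivalent complete systems is not bounded by any polynomial in $d$, see \cite{Kan12}, and one asks whether it is finite. This is known for $d\le5$ from the classification in \cite{BWB10}. In higher dimensions isolation has been checked for particular systems, such as the standard ones for $d=8,9,16$, see \cite{BGZ17}. Here we obtain a complete answer.

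\begin{theorem}\label{theorem_MUB}
For every $d$, there are only finitely many complete systems of mutually unbiased bases in $\C^d$ up to unitary operators and phases of the vectors. Each of them is equivalent to a system with algebraic coordinates.
\end{theorem}

For $d\equiv3\pmod4$, the last step of our proof of Theorem~\ref{theorem_finite} borrows an idea from Gaifullin's study of the volume of a simplex as a function of the areas of its two-faces \cite{Gai13}, which develops the use of places by Connelly, Sabitov, and Walz \cite{CSW97}. The idea is to use metric identities to control valuations, and thereby to prove that a quantity attached to the simplex is integral over a given ring. In \cite{Gai13} the basic identity is Heron's formula. Here the identities come from differentiating along a curve of SICs. The quantities are then eigenvalues of a matrix attached to the curve, and the ring is the localization $\Z_{(2)}$.

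Three other ideas are taken from earlier work. Pairing the second-order equations with stresses is standard in rigidity theory \cite{CoWh96}. The use of $2$-adic valuations in real geometry goes back to Monsky \cite{Mon70}, and the use of integrality of eigenvalues for real equiangular lines to Neumann, see \cite{LeSe73}.

Theorem~\ref{theorem_MUB} requires only first derivatives and no valuations, so we prove it first, in section~\ref{section_MUB}. Sections~\ref{section_first} and~\ref{section_second} contain the identities for a curve of SICs. Valuations are studied in section~\ref{section_val}, and Theorems~\ref{theorem_finite} and~\ref{theorem_circles} are deduced in section~\ref{section_final}. The inner product is antilinear in the first argument. For the standard properties of semialgebraic sets, see \cite{BCR98}.

\section{Mutually unbiased bases}\label{section_MUB}

We regard each $B_a$ as a set of $d$ projectors of rank one. The traceless matrices that are diagonal in $B_a$ form a space of dimension $d-1$. By unbiasedness, these $d+1$ spaces are pairwise orthogonal, so they span all traceless matrices. Hence every traceless complex matrix $X$ satisfies $X=\sum_Q\tr(XQ)\,Q$, where $Q$ runs over the projectors of all bases. In particular,
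\begin{equation}\label{eq_Parseval}
\sum_Q\bigl(\tr(XQ)\bigr)^2=\tr(X^2).
\end{equation}

\begin{lem}\label{lem_MUB}
The velocity of any smooth curve of complete systems is tangent to the orbit of the group $U(d)$.
\end{lem}

\begin{proof}
The velocity has the form $P'=i[K_a,P]$, $P\in B_a$, with Hermitian matrices $K_a$. It does not change if we add to $K_a$ a Hermitian matrix $D_a$ diagonal in $B_a$. It changes by a vector tangent to the orbit if we add the same Hermitian matrix $K$ to all $K_a$. Subtracting from the tuple $(K_a)$ its orthogonal projection to the space of tuples $(K+D_a)$, we achieve that
\[
\sum_aK_a=0,\qquad \tr(K_aP)=0\quad\text{for }P\in B_a.
\]
We must show that then all $K_a$ vanish.

For $P\in B_a$ and $Q\in B_b$, $a\ne b$, put $x_{PQ}=\tr(K_aPQ)$. Since $\tr(PQ)$ is constant, we have
\[
0=\tr(P'Q)+\tr(Q'P)=-2\Im(x_{PQ}+x_{QP}).
\]
Thus the numbers $x_{PQ}+x_{QP}$ are real.

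The matrix $K_aP$ is traceless and has rank at most one, so its square is zero. Besides, $\tr(K_aPQ)=0$ for $Q\in B_a$. Therefore \eqref{eq_Parseval} gives $\sum_{Q\notin B_a}x_{PQ}^2=0$. Further, if $P=uu^*$ and $Q=vv^*$, then
\[
x_{PQ}x_{QP}=d^{-1}\ip v{K_au}\ip u{K_bv}.
\]
The sum of these products over $P\in B_a$ and $Q\in B_b$ is $d^{-1}\tr(K_aK_b)$. Summing over all ordered pairs of projectors from different bases, we obtain
\[
0\le\sum(x_{PQ}+x_{QP})^2=\frac2d\sum_{a\ne b}\tr(K_aK_b)=-\frac2d\sum_a\tr(K_a^2).
\]
Hence $K_a=0$ for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_MUB}]
Complete systems form a real algebraic set defined over $\Q$. It has finitely many connected components, and each of them contains an algebraic point. Any two points of a component can be joined by a path that is smooth outside finitely many points. By Lemma~\ref{lem_MUB}, all $U(d)$-invariant polynomials are constant along this path. Invariant polynomials separate the orbits of a compact group, so each component is a single orbit.
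\end{proof}

\section{First derivatives along a curve of SICs}\label{section_first}

Put $N=d(d+1)$. Let $I$ be the identity matrix, let $J$ be the $n\times n$ matrix of ones, and let $w=J+dI$. Thus $w_{jk}=(d+1)|G_{jk}|^2$. For $n\times n$ matrices we denote by $X\circ Y$ the entrywise product, and by
\[
(X,Y)=\sum_{j,k}X_{jk}Y_{jk}
\]
the \textit{bilinear\/} pairing. The symbol $X^2$ always means the matrix square.

Every SIC is a tight frame and a projective $2$-design \cite{RBSC04}. This means that
\begin{equation}\label{eq_design}
\sum_l\psi_l\psi_l^*=dI,\qquad
\sum_l(\psi_l\otimes\psi_l)(\psi_l\otimes\psi_l)^*=\frac{2d}{d+1}\,\Pi,
\end{equation}
where $\Pi$ is the orthogonal projector onto the symmetric tensors. The second equality can be rewritten as
\begin{equation}\label{eq_four}
(d+1)^2\sum_l\ip a{\psi_l}\ip b{\psi_l}\ip{\psi_l}c\ip{\psi_l}e
=N\bigl(\ip ac\ip be+\ip ae\ip bc\bigr).
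\end{equation}

A system of vectors $x=(x_1,\ldots,x_n)$ will be called \textit{transversal\/} if $x_k\perp\psi_k$ for all $k$. We assign to it the matrix $\hat x$ with entries
\[
\hat x_{jk}=(d+1)\ip{\psi_j}{x_k}G_{kj}=\frac{\ip{\psi_j}{x_k}}{G_{jk}}.
\]
Its diagonal is zero, and $|\hat x_{jk}|^2=(d+1)|\ip{\psi_j}{x_k}|^2$.

\begin{lem}\label{lem_hat}
Let $x$ and $y$ be transversal systems. Then
\begin{enumerate}
\item[(i)] $J\hat x=0$,
\item[(ii)] $\hat x^T\hat y=d\,\hat x^T\circ\hat y$,
\item[(iii)] $(\hat x^*\hat y)_{jk}=N\ip{x_j}{y_k}G_{kj}$,
\item[(iv)] $\sum_j|\hat x_{jk}|^2\hat y_{jk}=0$ and $\sum_j|\hat x_{jk}|^4=2N|x_k|^4$ for every $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from the first equality in \eqref{eq_design}. The other four formulae are the cases of \eqref{eq_four} in which $(a,b,c,e)$ is, respectively,
\[
(\psi_j,\psi_k,x_j,y_k),\quad (x_j,\psi_k,\psi_j,y_k),\quad (x_k,\psi_k,x_k,y_k),\quad (x_k,x_k,x_k,x_k).\qedhere
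\]
\end{proof}

From now until the end of section~\ref{section_val}, we suppose that $\M_d$ contains an analytic arc with non-zero velocity. Locally it lifts to an analytic curve of SICs $\psi_j(t)$. The group $U(d)\times U(1)^n$ acts on SICs with constant stabilizer, since a unitary operator having all $\psi_j$ as eigenvectors is scalar. Hence we can choose the lift to be orthogonal to the orbits.

Put $\xi_j=\psi_j'$. Orthogonality to the orbits of $U(1)^n$, together with $|\psi_j|=1$, implies that the system $\xi$ is transversal. Orthogonality to the orbits of $U(d)$ means that the operator $\sum_j\xi_j\psi_j^*$ is Hermitian. By the derivative of the first equality in \eqref{eq_design}, it is also skew-Hermitian. Thus, for all $t$,
\begin{equation}\label{eq_gauge}
\sum_j\xi_j\psi_j^*=0,
\end{equation}
and not all $\xi_j$ vanish. We introduce the matrices $f=\hat\xi$ and $h=d^{-1}f^*f$. By Lemma~\ref{lem_hat}(iii),
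\begin{equation}\label{eq_h}
h_{jk}=(d+1)\ip{\xi_j}{\xi_k}G_{kj}.
\end{equation}
It follows from \eqref{eq_gauge} that $fJ=0$ and $hJ=0$.

\begin{lem}\label{lem_first}
For every $t$,
\begin{enumerate}
\item[(i)] $f^T=-f$,
\item[(ii)] $(h,f\circ\bar f)=0$,
\item[(iii)] $(h,\hat x)=(\bar h,\hat x)=0$ for every transversal system $x$,
\item[(iv)] all vectors $\xi_j$ have the same length.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the operator
\[
Z=\sum_l(\xi_l\otimes\psi_l)(\psi_l\otimes\psi_l)^*.
\]
Differentiating the second equality in \eqref{eq_design}, we see that $\Pi Z$ is skew-Hermitian. Since $Z\Pi=Z$, we have
\[
\tr\bigl((\Pi Z)^2\bigr)=\sum_{j,k}\ip{\psi_j}{\xi_k}\ip{\psi_k}{\xi_j}|G_{jk}|^2
=\frac1{d+1}\tr\Bigl(\Bigl(\sum_j\xi_j\psi_j^*\Bigr)^{2}\Bigr)=0.
\]
Therefore $\Pi Z=0$, that is, all values of $Z$ are skew-symmetric tensors. Using $fJ=0$, we get
\[
0=2(d+1)^2\ip{\psi_j\otimes\psi_k}{\Pi Z(\psi_j\otimes\psi_k)}
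=(fw)_{jk}+(fw)_{kj}=d(f_{jk}+f_{kj}),
\]
which is (i). Similarly, (ii) follows from
\[
\sum_jh_{jk}|f_{jk}|^2=(d+1)^2\ip{Z(\psi_k\otimes\xi_k)}{\xi_k\otimes\xi_k}=0.
\]

Let us prove (iii). Put $\kappa=d/(d+1)$, $z_k=Z(\psi_k\otimes\psi_k)$, and $u_k=\xi_k\otimes\psi_k-\psi_k\otimes\xi_k$. Since $hJ=0$, we have
\[
\ip{\xi_k\otimes\psi_k}{z_k}=(d+1)^{-2}\sum_lh_{kl}w_{kl}=\kappa|\xi_k|^2.
\]
The tensor $z_k$ is skew-symmetric, so $\ip{u_k}{z_k}=2\kappa|\xi_k|^2$. Summing the displayed equality over $k$ gives $\tr(Z^*Z)=\kappa\sum_k|\xi_k|^2$. Hence, by \eqref{eq_design},
\[
\sum_k|z_k|^2=2\kappa\tr(Z^*Z)=2\kappa^2\sum_k|\xi_k|^2.
\]
As $|u_k|^2=2|\xi_k|^2$, these formulae yield $\sum_k|z_k-\kappa u_k|^2=0$. Thus $z_k=\kappa u_k$, and this tensor is orthogonal to $\xi_k\otimes x_k$. Therefore
\[
\sum_jh_{jk}\hat x_{jk}=(d+1)^2\ip{z_k}{\xi_k\otimes x_k}=0.
\]
Also, $\sum_j\bar h_{jk}\hat x_{jk}=(d+1)\sum_j\ip{\xi_k}{\xi_j}\ip{\psi_j}{x_k}=0$ by \eqref{eq_gauge}.

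Finally, put $\Xi=\sum_l\xi_l\xi_l^*$. By (i), (iii), and Lemma~\ref{lem_hat}(iii),
\[
0=d\,(h,\hat x)=\sum_{j,k,l}\bar f_{lj}f_{lk}\hat x_{jk}
=\sum_{k,l}f_{kl}(f^*\hat x)_{lk}=N\sum_k\ip{\psi_k}{\Xi x_k}
\]
for every transversal $x$. Hence each $\psi_k$ is an eigenvector of the Hermitian operator $\Xi$. No two of these vectors are orthogonal, so $\Xi$ is scalar. Now (iv) follows from
\[
N|\xi_k|^2=\sum_j|f_{jk}|^2=\sum_j|f_{kj}|^2=(d+1)\ip{\psi_k}{\Xi\psi_k}.\qedhere
\]
\end{proof}

\section{Higher derivatives}\label{section_second}

By Lemma~\ref{lem_first}(iv), we can choose the parameter $t$ so that $|\xi_j|=1$ for all $j$ and $t$. Then the vectors $\eta_j=\xi_j'+\psi_j$ form a transversal system. Put $g=\hat\eta$, and write
\[
f=\beta+i\theta,
\]
where $\beta$ and $\theta$ are real skew-symmetric matrices. We have
\begin{equation}\label{eq_G'}
G_{jk}'=(f_{jk}+\bar f_{kj})G_{jk}=2i\theta_{jk}G_{jk}.
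\end{equation}
Since $f^T=-f$, Lemma~\ref{lem_hat}(ii) gives
\begin{equation}\label{eq_ff}
f^2=d\,f\circ f,\qquad fg=d\,f\circ g.
\end{equation}

\begin{lem}\label{lem_second}
We have $\beta\circ\theta=0$, $h=w-2\,\theta\circ\theta$, and $f'=g$.
\end{lem}

\begin{proof}
Differentiating $f_{jk}=(d+1)\ip{\psi_j}{\xi_k}G_{kj}$ and using \eqref{eq_h} and \eqref{eq_G'}, we obtain
\begin{equation}\label{eq_f'}
f'=g+h-w+f\circ\bar f-f\circ f.
\end{equation}
The left-hand side is skew-symmetric. Hence the symmetric part $\sigma$ of $g$ is
\[
\sigma=f\circ f-X,\qquad\text{where}\quad X=f\circ\bar f+\Re h-w.
\]
Both $f\circ f$ and $X$ are symmetric, and $X$ is real.

By Lemmas~\ref{lem_hat}(i),(iv) and~\ref{lem_first}(iii), we have $(g,X)=0$. By \eqref{eq_ff},
\[
d\,(g,f\circ f)=\tr(f^2g)=d\tr\bigl(f(f\circ g)\bigr)=-d\,(g,f\circ f),
\]
so $(g,f\circ f)=0$ as well. Thus $(\sigma,X)=(\sigma,f\circ f)=0$. It follows that
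\begin{equation}\label{eq_stress}
(\sigma,\sigma)=0,\qquad \sum_{j,k}f_{jk}^4=(f\circ f,X)=(X,X).
\end{equation}

We compute $(X,X)$. Lemma~\ref{lem_hat}, Lemma~\ref{lem_first}(ii), and the equalities $hJ=0$, $h_{jj}=d+1$ give
\begin{gather*}
(f\circ\bar f,f\circ\bar f)=(w,w)=2nN,\\
(f\circ\bar f,w)=(\Re h,w)=nN,\qquad (f\circ\bar f,\Re h)=0.
\end{gather*}
Therefore $(X,X)=(\Re h,\Re h)$. On the other hand, $dh=-\bar ff$ and $dh^T=-f\bar f$, so \eqref{eq_ff} yields
\[
(h,h)=d^{-2}\tr(\bar f f f\bar f)=d^{-2}\tr(f^2\bar f^{\,2})=\sum_{j,k}|f_{jk}|^4.
\]
The real part of $(h,h)$ is $(\Re h,\Re h)-(\Im h,\Im h)$. Substituting into \eqref{eq_stress}, we arrive at
\[
\sum_{j,k}f_{jk}^4=\sum_{j,k}|f_{jk}|^4+(\Im h,\Im h).
\]
By the triangle inequality, $\Im h=0$ and $f_{jk}^4=|f_{jk}|^4$ for all $j,k$. So each $f_{jk}$ is real or purely imaginary, i.\,e., $\beta\circ\theta=0$.

Now $\sigma$ is real, and $(\sigma,\sigma)=0$ implies $\sigma=0$. Hence $h=w+f\circ f-f\circ\bar f=w-2\,\theta\circ\theta$, and \eqref{eq_f'} becomes $f'=g$.
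\end{proof}

\begin{lem}\label{lem_theta}
The matrix $\theta$ is independent of $t$ and has entries $0,\pm1$. Each column of\/ $\theta$ contains each of the entries $1$ and $-1$ exactly $N/4$ times. In particular, $d\equiv0$ or $3\pmod4$.
\end{lem}

\begin{proof}
We differentiate $h$ in two ways. From $dh=f^*f$, $f'=g$, and Lemma~\ref{lem_hat}(iii), we get
\[
h_{jk}'=(d+1)\bigl(\ip{\eta_j}{\xi_k}+\ip{\xi_j}{\eta_k}\bigr)G_{kj}.
\]
Differentiating \eqref{eq_h} and using \eqref{eq_G'}, we get the same expression with the additional term $-2i\theta_{jk}(w_{jk}+h_{jk})$. This term must vanish. For $j\ne k$, Lemma~\ref{lem_second} gives $w_{jk}+h_{jk}=2-2\theta_{jk}^2$. Hence $\theta_{jk}\in\{0,\pm1\}$, and $\theta$ is constant by continuity.

By Lemma~\ref{lem_hat}(i)--(iii), we have $\sum_jf_{jk}=0$, $\sum_jf_{jk}^2=0$, and $\sum_j|f_{jk}|^2=N$. Therefore $\sum_j\theta_{jk}=0$ and $\sum_j\theta_{jk}^2=N/2$.
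\end{proof}

Put $A=J-\theta\circ\theta$. This is a symmetric matrix of zeros and ones with unit diagonal, and all its row sums equal $d(d-1)/2$. By Lemma~\ref{lem_second}, $\beta_{jk}=0$ whenever $A_{jk}=0$. Let $E$ be the orthogonal projector of $\R^n$ onto $\ker\beta$.

\begin{lem}\label{lem_relations}
We have $\dim\ker\beta=d(d-1)/2$, and
\begin{gather}
\beta\theta=0,\qquad AE=A,\label{eq_R0}\\
\theta^2=dJ-2dA-d^2E,\label{eq_R1}\\
\beta\circ\beta=A+2dE-dI.\label{eq_R2}
\end{gather}
\end{lem}

\begin{proof}
Separate the real and imaginary parts in $f^2=d\,f\circ f$ and in $f^*f=d(w-2\,\theta\circ\theta)$. This gives $\beta\theta=\theta\beta=0$ and
\begin{equation}\label{eq_squares}
\beta^2-\theta^2=d(\beta\circ\beta-\theta\circ\theta),\qquad
\beta^2+\theta^2=d(2\,\theta\circ\theta-w).
\end{equation}
These equalities express $\beta\circ\beta$ through $\theta$. So $\beta$ is also constant, and $g=f'=0$. Thus $\xi_k'=-\psi_k$, which implies $P_k'''=-4P_k'$.

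The projectors $P_j$ form a basis of the Hermitian matrices with Gram matrix $w/(d+1)$. Since $(d+1)\tr(P_jP_k')=2\beta_{jk}$ and $w\beta=d\beta$, we have
\[
P_k'=\frac2d\sum_j\beta_{jk}P_j.
\]
Consequently, $\beta^3=-d^2\beta$, that is, $E=I+d^{-2}\beta^2$. As $\sum_j\beta_{jk}^2=N/2$, the trace of $E$ is $n-N/2=d(d-1)/2$.

Multiplying the second equality in \eqref{eq_squares} by $\beta$, we obtain $(\theta\circ\theta)\beta=0$. Hence $A\beta=0$ and $AE=A$. Substituting $\beta^2=d^2(E-I)$ into \eqref{eq_squares} gives \eqref{eq_R1} and \eqref{eq_R2}.
\end{proof}

Let $\one$ be the vector of ones. It lies in $\ker\beta$. Denote by $V$ its orthogonal complement in $\ker\beta$.

\begin{cor}\label{cor_V}
The space $V$ has dimension $(d-2)(d+1)/2$ and is invariant under $A$. The restriction $A_V$ of $A$ to $V$ satisfies
\[
\tr A_V=\frac{d(d+1)}2,\qquad \tr(A_V^2)=\frac{d^2(d^2-1)}4.
\]
The eigenvalues of $A_V$ split into pairs of equal numbers, apart from one extra eigenvalue $-d/2$ if\/ $\dim V$ is odd.
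\end{cor}

\begin{proof}
Since $\beta\theta=J\theta=0$, the space $V$ is invariant under $\theta$. By \eqref{eq_R1}, $A=-(\theta^2+d^2I)/(2d)$ on $V$. The assertion about eigenvalues follows, since $\theta$ is real and skew-symmetric.

The matrix $A$ vanishes on $(\ker\beta)^\perp$ and has eigenvalue $d(d-1)/2$ on $\one$. It remains to use $\tr A=n$ and $\tr(A^2)=nd(d-1)/2$.
\end{proof}

\section{Valuations}\label{section_val}

We write valuations multiplicatively. Thus a valuation $v$ of a field takes values in an ordered commutative group with zero adjoined, vanishes only at $0$, and satisfies $v(xy)=v(x)v(y)$ and $v(x+y)\le\max(v(x),v(y))$. We need the following classical criterion, see \cite[section~I.2]{Lan72} and \cite[Lemma~4.1]{Gai13}.

\begin{lem}\label{lem_val}
An element $z$ of a field is integral over a subring $R$ exactly when every valuation that is at most\/ $1$ on $R$ is at most\/ $1$ at $z$.
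\end{lem}

We apply it to the field $\overline\Q$ and to the ring $R=\Z_{(2)}$ of rational numbers with odd denominators. The eigenvalues of $A$ are algebraic integers. The next lemma says that much more is true.

\begin{lem}\label{lem_integral}
Suppose that $d$ is odd. Then for every eigenvalue $\lambda$ of $A_V$, the number $(2\lambda+d-1)/8$ is integral over $R$.
\end{lem}

\begin{proof}
By \eqref{eq_R1}, the entries of $E$ belong to $R$. By \eqref{eq_R2}, the entries of $\beta$ are integral over $R$. The numbers under consideration are eigenvalues of the rational matrix
\[
T=\tfrac18\bigl(2A+(d-1)E\bigr).
\]
So it suffices to prove that $v(T_{jk})\le1$ for every valuation $v$ of $\overline\Q$ that is at most $1$ on $R$. If $v(2)=1$, then $v$ is trivial on $\Q$, and there is nothing to prove.

Suppose that $v(2)<1$. For elements of value at most $1$, write $x\equiv y$ if $v(x-y)<1$, and use the same notation entrywise for matrices. The residue field has characteristic $2$. A rational number $x$ has value at most $1$ if and only if $x\in R$. In this case $x^2\equiv x$, and $x\equiv0$ if and only if $x\in2R$.

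Call a pair $(j,k)$ an \textit{edge\/} if $j\ne k$ and $A_{jk}=1$. The matrix $\beta$ vanishes outside the edges. On an edge, \eqref{eq_R2} gives $\beta_{jk}^2=1+2dE_{jk}\equiv1$, whence $\beta_{jk}\equiv1$. Thus $\beta\equiv A-I$. Multiplying by $E$ and using $\beta E=0$ and $AE=A$, we obtain
\[
E\equiv A.
\]

Consider the matrices
\[
H=\tfrac12(A-I+i\beta),\qquad
Y=\tfrac14(A-I+\beta\circ\beta)=\tfrac14\bigl(2A+2dE-(d+1)I\bigr).
\]
Both vanish outside the edges. On an edge, $Y_{jk}=(1+dE_{jk})/2$, and this number belongs to $R$, since $E_{jk}\equiv1$. A direct computation shows that
\begin{equation}\label{eq_HY}
H\circ H-H+Y=0.
\end{equation}
Hence the entries of $H$ are integral over $R$, and $v(H_{jk})\le1$ by Lemma~\ref{lem_val}.

The matrix $HE=(A-E)/2$ has entries in $R$, and so does $E$. Since squaring is additive in the residue field, we get
\[
(H\circ H)E\equiv(H\circ H)(E\circ E)\equiv(HE)\circ(HE)\equiv HE.
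\]
By \eqref{eq_HY}, this means that $YE\equiv0$. But $YE=2T$, and this matrix is rational. Therefore its entries lie in $2R$, and $v(T_{jk})\le1$.
\end{proof}

\begin{cor}\label{cor_64}
If $d$ is odd, then $d\equiv-1$ or $3\pmod{64}$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem_theta}, $d\equiv3\pmod4$. Hence $\dim V$ is even. By Corollary~\ref{cor_V}, the eigenvalues of $A_V$ are $\lambda_1,\lambda_1,\ldots,\lambda_s,\lambda_s$, where $s=(d-2)(d+1)/4$. Put $x_r=(2\lambda_r+d-1)/8$. The traces in Corollary~\ref{cor_V} give
\[
p_1=\sum_rx_r=\frac{(d+1)(d^2-d+2)}{32},\qquad
p_2=\sum_rx_r^2=\frac{(d^2-1)(3d^2+d+2)}{256}.
\]
By Lemma~\ref{lem_integral}, the rational numbers $p_1$ and $(p_1^2-p_2)/2=\sum_{q<r}x_qx_r$ are integral over $R$. So they belong to $R$. Since $p_1^2-p_1\in2R$, it follows that
\[
p_2-p_1=\frac{(d+1)(d-3)(3d^2-d+6)}{256}\in2R.
\]
We have $3d^2-d+6\equiv2\pmod4$. Therefore $(d+1)(d-3)$ is divisible by $256$. One of these two factors is congruent to $4$ modulo $8$, so the other is divisible by $64$.
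\end{proof}

\section{Proofs of Theorems~\ref{theorem_finite} and~\ref{theorem_circles}}\label{section_final}

Being semialgebraic, $\M_d$ is a finite disjoint union of connected analytic submanifolds, which we call cells. In particular, if $\M_d$ is infinite, then it contains an analytic arc with non-zero velocity.

\begin{proof}[Proof of Theorem~\ref{theorem_finite}]
Assume that $\M_d$ is infinite. By Lemma~\ref{lem_theta} and Corollary~\ref{cor_64}, either $d$ is divisible by $4$, or $d\equiv-1$ or $3\pmod{64}$. It remains to exclude $d=4$.

In this case $\dim V=5$. By Corollary~\ref{cor_V}, the eigenvalues of $A_V$ are $-2,\lambda,\lambda,\mu,\mu$, where $\lambda+\mu=6$ and $\lambda^2+\mu^2=28$. Thus $\lambda$ and $\mu$ are the roots of $z^2-6z+4$. Let $x\in V$ be a unit eigenvector with eigenvalue $-2$. Comparing the two sides on $\one$, on $V$, and on $(\ker\beta)^\perp$, we see that
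\[
A^2-6A+4E=\tfrac14J+20\,xx^T.
\]
We have $(A^2)_{jj}=6$ and $A_{jj}=1$, while $E_{jj}=3/8$ by \eqref{eq_R2}. Hence $x_j=\pm1/4$ for all $j$.

Now take $j,k$ such that $A_{jk}=0$. Then $\beta_{jk}=0$, and $E_{jk}=0$ by \eqref{eq_R2}. Therefore $(A^2)_{jk}=1/4\pm5/4$, which is either $3/2$ or $-1$. This is impossible, since the entries of $A^2$ are non-negative integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_circles}]
By \eqref{eq_G'} and Lemma~\ref{lem_theta}, every analytic arc in $\M_d$ with non-zero velocity is locally represented by the matrices $(G_{jk}\tau^{\theta_{jk}})$, where $\tau=e^{2it}$ and $\theta$ is as in the theorem. For these matrices the condition $G^2=dG$ is an identity between Laurent polynomials in $\tau$. Hence they are Gram matrices of SICs for all $|\tau|=1$. After normalization of the first row, the exponents become $\theta_{1j}+\theta_{jk}+\theta_{k1}$, and we obtain a circle in $\M_d$.

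There are finitely many possible matrices $\theta$. So the analytic arcs through a point of $\M_d$ have only finitely many tangent directions. Therefore every cell has dimension at most one. Along a one-dimensional cell, the direction of the vector $(G_{jk}'/G_{jk})$ is locally constant, hence constant. Thus each such cell lies in a single circle of the required form.
\end{proof}

\end{document}
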